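# A universal limit theorem for rough differential inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We extend Lyons' continuity theorem to the inclusion*
$$dz_t\in F(z_t)\,d\mathbf X_t,$$
*where $\mathbf X$ is a weak geometric $p$-rough path, $p\ge1$ is arbitrary, and $F$ is a set-valued map of class $C^\gamma$, $\gamma>p$, with compact, possibly nonconvex, values. Although $F$ may have no continuous selection, through every solution passes a non-anticipative solution map. This map is locally $1/p$-Hölder in the initial point and the driver, and Lipschitz at the given solution. Neither the exponent $1/p$ nor the threshold $p$ can be improved. We also obtain a Filippov estimate, a Wong–Zakai theorem, and a relaxation theorem for Young and Brownian drivers.*

## 1 – Introduction

### 1.1 – Setting

The use of an inclusion $\dot z\in F(z)$ in control theory rests on three stability results, valid for Lipschitz maps $F$ with compact values. Filippov's estimate places a true solution near every approximate one. The Filippov–Ważewski theorem says that solutions are dense among those of the convexified inclusion; see [13, 3] for both. Finally, a solution can be chosen continuously with respect to the initial point [7, 8]. For equations driven by irregular signals, the basic stability result is Lyons' universal limit theorem [17, 14]. The present work brings these two theories together.

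Bailleul, Brault and Coutin [4] proved that $dz\in F(z)dx$ has solutions when $x$ is in the Young regime and $F$ is suitably Hölder. They also treated rough equations with a set-valued drift, as a first step towards a theory of rough inclusions. Set-valued Young integrals have since given existence and upper semicontinuity results [9, 18]. The closest work to ours is that of Benichou [5], who chooses solutions of nonconvex Young inclusions measurably in $(z_0,x)$, and regards continuity as typically out of reach.

There are two obstacles to continuity. The classical proofs iterate nearest point projections, which destroy the time regularity needed to integrate against $x$. Moreover, a nonconvex $F$ forces the velocity to jump, and moving a jump time by $\eta$ moves the solution by $\eta^{1/p}$. If later jump times are computed from the displaced solution, this loss compounds, and we must allow infinitely many jumps. We show that the loss need only be paid once.

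### 1.2 – Rough differential inclusions

*Notations.* Fix $T>0$ and $p\ge1$, and set $N=\lfloor p\rfloor$.

- The space $\mathbb R^d$ carries the maximum norm, and $V=L(\mathbb R^\ell,\mathbb R^d)$. We write $z_{s,t}=z_t-z_s$, and $\|z\|_{p\text{-var}}$ for the $p$-variation seminorm.
- Regularity exponents $\beta,\gamma$ are never integers. We denote by $C^\beta$ the usual Hölder space of bounded maps $\mathbb R^d\to V$, and set $\|h\|_{\beta;\varepsilon}=\|h(\varepsilon\,\cdot)\|_{C^\beta}$.
- A *datum* is a pair $\lambda=(\xi,\mathbf X)$, with $\xi\in\mathbb R^d$ and $\mathbf X$ a continuous weak geometric $p$-rough path over $\mathbb R^\ell$. Set
$$\sigma_t(\mathbf X)=\sum_{j=1}^N\|\mathbf X^j\|^{p/j}_{p/j\text{-var},[0,t]},\qquad \rho(\lambda,\lambda')=|\xi-\xi'|+\sum_{j=1}^N\|\mathbf X^j-\mathbf X'^j\|_{p/j\text{-var}},$$
and $\mathcal D_R=\{\lambda;\ \sigma_T(\mathbf X)\le R\}$. On $\mathcal D_R$ one has $\|\sigma(\mathbf X)-\sigma(\mathbf X')\|_\infty\le C_R\,\rho(\lambda,\lambda')$.
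- We denote by $\lambda^t$ the datum with driver stopped at time $t$. It is continuous in $t$ and $1$-Lipschitz in $\lambda$. A function of $(t,\lambda)$ is *non-anticipative* if it depends only on $(t,\lambda^t)$.

We measure the smoothness of $F$ by Whitney's condition on sets of jets, as is customary in smooth selection problems [12].

**Definition –** *A map $F$ from $\mathbb R^d$ to the nonempty compact subsets of $V$ is of class $C^\gamma$ if there are constants $L,r_0>0$ and sets $J_r(a)$, $0\le r\le r_0$, of $V$-valued polynomials of degree less than $\gamma$, decreasing in $r$ and with closed graph in $a$, such that:*

1. *$F(a)=\{P(a);\ P\in J_r(a)\}$, and $|D^jP(a)|\le L$ for all $P\in J_r(a)$ and all $j$;*
2. *if $P\in J_r(a)$ and $|b-a|\le r$, some $Q\in J_{r-|b-a|}(b)$ satisfies*
$$|D^j(Q-P)(b)|\le L|b-a|^{\gamma-j},\qquad 0\le j<\gamma.\tag{1.1}$$

The family $J$ is fixed along with $F$. For $\gamma<1$, the definition describes the bounded $\gamma$-Hölder maps of [4]. It holds if $F$ has a closed graph and each $v\in F(a)$ is the value at $a$ of a selection on $B(a,2r_0)$ with $C^\gamma$ norm below a fixed bound. One then takes for $J_r(a)$ the Taylor polynomials of such selections on $B(a,r_0+r)$. This covers control systems and smooth bundles with compact fibres, under uniform bounds.

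Local selections need not exist, however. Let $\phi$ be smooth, compactly supported, flat at $0$ and positive on $(0,1]$, with $\phi(1)=1$. The map
$$F(a,b)=\big\{\big(0,\pm\phi(|a|)\sqrt a\big)\big\},\qquad (a,b)\in\mathbb C^2,\ \ell=1,\tag{1.2}$$
with the jets of its two branches, is of every class $C^\gamma$ and has no continuous selection near $a=0$. Products, Minkowski averages and convex hulls preserve the class $C^\gamma$: apply the same operation to $J$.

Call $(\beta,q)$ *admissible* if $q\ge1$ and
$$\kappa:=\beta-1-\beta q\,(1-1/p)>0 .$$
This forces $\beta>p$, and $(\beta,1)$ is admissible for all $\beta>p$. As $\beta\to\infty$ it becomes Young's condition $1/p+1/q>1$. A *feedback* of admissible type $(\beta,q)$ is a map $f:[0,T]\to C^\beta$, right-continuous for the uniform norm, with
$$\|f\|_{\beta,q}:=\sup_t\|f_t\|_{C^\beta}+\|f\|_{q\text{-var}}<\infty,$$
the variation being taken in the uniform norm. We show in Appendix A that $dz_t=f_t(z_t)d\mathbf X_t$, $z_0=\xi$, has a unique solution $z^f(\lambda)$, which we call the *trajectory* of $f$.

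**Definition –** *A solution of $dz_t\in F(z_t)d\mathbf X_t$ with datum $\lambda$ is the trajectory $z=z^f(\lambda)$ of a feedback of some admissible type $(\beta,q)$, $\beta\le\gamma$, with the following property. For some $r>0$ and every $t$, there is $P\in J_r(z_t)$ with the same derivatives of order $0\le j<\beta$ as $f_t$ at $z_t$.*

In particular, $v_t=f_t(z_t)$ belongs to $F(z_t)$ at all times. For single-valued $F$ this is the usual rough differential equation. For a Lipschitz driver $x$, we have $\dot z_t=v_t\dot x_t$ almost everywhere. For $p<2$, the pair $(z,v)$ is a solution in the sense of [4].

Our notion is in general more demanding than that of [4]. The two give the same paths when $F$ has a fibrewise retraction $\Pi(a,v)\in F(a)$ on a uniform neighbourhood of its graph, with bounded derivatives of all orders. In that case one cuts off $\Pi(\cdot,v_{t+})$ near $z_t$, and uses the jets of local selections with $\gamma$ and $L$ large.

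### 1.3 – A universal limit theorem

**Theorem 1.1 –** *Let $F$ be of class $C^\gamma$, with $\gamma>p$. There is a non-anticipative map $\mathcal I$ that assigns to every datum $\lambda$ a solution with that datum, and satisfies for every $R$*
$$\|\mathcal I(\lambda)-\mathcal I(\lambda')\|_{p\text{-var}}\le C_R\,\rho(\lambda,\lambda')^{1/p},\qquad\lambda,\lambda'\in\mathcal D_R.\tag{1.3}$$
*Given any solution $y$, with datum $\lambda_0$, one can choose $\mathcal I$ so that in addition*
$$\|\mathcal I(\lambda)-y\|_{p\text{-var}}\le C_R\,\rho(\lambda,\lambda_0),\qquad \lambda\in\mathcal D_R.\tag{1.4}$$

This follows from a version of Filippov's estimate, in which $y$ is only an approximate solution, with defect $\zeta$.

**Theorem 1.2 –** *Let $F$ be as above. Let $g$ be a feedback of admissible type $(\beta,q)$, $\beta\le\gamma$, and let $y=z^g(\lambda_0)$, with $\lambda_0=(\xi_0,\mathbf Y)$. Assume there are $r>0$, $\zeta\ge0$ and $Q_t\in J_r(y_t)$ such that*
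$$|D^j(g_t-Q_t)(y_t)|\le\zeta^{\beta-j},\qquad 0\le j<\beta,\quad 0\le t\le T.\tag{1.5}$$
*Then there is a non-anticipative solution map $\mathcal I$ that satisfies (1.3) and*
$$\|\mathcal I(\lambda)-z^g(\lambda)\|_{p\text{-var}}\le C_R\big(\zeta+\rho(\lambda,\lambda_0)\big)^{1+\kappa},\qquad\lambda\in\mathcal D_R.\tag{1.6}$$
*The constants depend only on $R,L,r$, the exponents, the dimensions, and upper bounds for $\|g\|_{\beta,q}$ and $\sigma_T(\mathbf Y)$.*

**Corollary 1.3 –** *Let $\mathbf B$ be the canonical lift of a fractional Brownian motion with Hurst index $H>1/4$, and let $F$ be of class $C^\gamma$, $\gamma>1/H$. Then $dz\in F(z)d\mathbf B$ has a solution from every $\xi$ that is adapted to $\mathbf B$ and continuous in $\xi$. It is the almost sure uniform limit of solutions of the ordinary inclusions $\dot z\in F(z)\dot B^n$, where $B^n$ is the $n$-th dyadic interpolation of $B$.*

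Indeed, for $p$ slightly larger than $1/H$, the lifts of $B^n$ converge almost surely to $\mathbf B$ for $\rho$, by [10]. One takes $z=\mathcal I(\xi,\mathbf B)$.

### 1.4 – Relaxation and optimality

**Theorem 1.4 –** *Let $F$ be of class $C^\gamma$, $\gamma>p$. Every solution of $dz\in\operatorname{co}F(z)\,d\mathbf X$ is a uniform limit of solutions of $dz\in F(z)\,d\mathbf X$ with the same datum*

- *for every driver, if $p<2$;*
- *for almost every Stratonovich Brownian rough path, if $2<p<3$.*

*For each $p\ge2$, the conclusion fails for some $F$ and some driver.*

The Brownian statement is pathwise, and the approximating solutions may anticipate. This cannot be avoided: for $F=\{\pm1\}$, every Itô solution is a Brownian motion.

**Theorem 1.5 –** *Let $p>1$.*

*(a) For the map (1.2) and a suitable driver, no choice of solutions $z(\xi)$ satisfies $\|z(\xi)-z(\xi')\|_\infty=o(|\xi-\xi'|^{1/p})$ uniformly on bounded sets.*

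*(b) For $1<\gamma<p$, there are a single-valued $F\in C^\gamma$ and a driver, piecewise linear away from time $0$, for which no choice of solutions is continuous in $\xi$. Here any continuous path that solves the ordinary equation on $(0,T]$ counts as a solution.*

Part (b) explains why we ask more of $F$ than the existence theorems of [4, 5] do. We do not treat the borderline $\gamma=p$.

Theorems 1.1 and 1.2 are proved in Section 2, Theorem 1.4 in Section 3, and Theorem 1.5 in Section 4. Appendix A contains the estimates on trajectories used throughout.

## 2 – The solution map

We work under the assumptions of Theorem 1.2. The feedback is built in layers. At level $n$ we round the current trajectory to a grid of mesh of order $\varepsilon_n$, and correct the feedback by a bump of height of order $\varepsilon_n^\beta$ around the rounded point. Successive corrections at geometric scales are already the mechanism of [4]. The key point is that we round a *Lipschitz regularization in $\lambda$* of the trajectory. Its Hölder constant then enters the jump times to the power $p$, and returns to the next trajectory to the power $1/p$. The resulting recursion is linear.

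Fix an admissible $(\beta',q')$ with $\lfloor\beta\rfloor<\beta'<\beta$ and $q'>q$, and write $\|f\|=\|f\|_{\beta',q'}$. The exponent $\kappa$ always refers to $(\beta,q)$. Fix a smooth $\chi$ equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For some $\varepsilon_0\le1$ chosen below, set
$$\varepsilon_n=4^{-n}\varepsilon_0,\qquad\delta_n=\varepsilon_n^p,\qquad M_n=\varepsilon_n^{-\beta q}.$$
Then $M_n\ge\delta_n^{-1}$ and
$$M_n^{1-1/p}\varepsilon_n^\beta=\varepsilon_n^{1+\kappa}.\tag{2.1}$$
A datum $\lambda$ defines a clock and a finite family of nonempty *windows*,
$$\omega_t=\sigma_t(\mathbf X)+\sigma_t(\mathbf Y),\qquad W_k=\{t;\ k\delta_0\le\omega_t<(k+1)\delta_0\}.$$
We also write $\omega$ for the measure $d\omega$. Primes on these objects refer to a second datum $\lambda'$.

Let $R_0$ bound $\|f\|$ for all concatenations $f$ of at most $7d+9$ pieces, each of which either has $(\beta,q)$-norm at most $\|g\|_{\beta,q}$, or is constant and equal to $\chi(\cdot-a)P$ with $P\in J_r(a)$. Call a feedback *tame* if its norm on each window is at most $R_0+1$. By Proposition A.1 there is $A\ge1$, independent of $\varepsilon_0$, such that $|y_{s,t}|\le A\,\sigma_{s,t}(\mathbf Y)^{1/p}$, and such that trajectories of tame feedbacks satisfy
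$$|z_{s,t}|\le A\,\omega_{s,t}^{1/p}\qquad\text{if }\omega_{s,t}\le\delta_0.\tag{2.2}$$

### 2.1 – Rounding a family of trajectories

Jump times that move with a parameter go back to Antosiewicz and Cellina [2]. We keep them stable by making the crossings transversal, in the spirit of Bressan [6].

**Lemma 2.1 –** *Let $z(\lambda)$ be the trajectory of a tame feedback that depends non-anticipatively on $\lambda$. Fix $k,n\ge0$, and assume that for some $\Lambda\ge1$*
$$\|z(\lambda)-z(\lambda')\|_{p\text{-var}}\le\Lambda\rho(\lambda,\lambda')^{1/p}\qquad\text{on }\mathcal D_{(k+1)\delta_0}.\tag{2.3}$$
*Then there is a non-anticipative, right-continuous step path $c(\lambda):W_k\to\mathbb R^d$ with at most $7(d+1)\delta_0/\delta_n$ jumps, such that $|c_t-z_t|\le2A\varepsilon_n$ and*
$$\omega\{t\in W_k\cap W_k';\ c_t\ne c'_t\}\le C_R\,\Lambda^p\delta_n^{-1}\rho(\lambda,\lambda'),\qquad\lambda,\lambda'\in\mathcal D_R.\tag{2.4}$$

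*Proof.* Write $\varepsilon,\delta$ for $\varepsilon_n,\delta_n$. For $t\in W_0\cup\dots\cup W_k$ and $1\le i\le d$, set
$$\tilde z^i_t=\xi^i+\inf_{\mu\in\mathcal D_{(k+1)\delta_0}}\Big\{z^i_{0,T}(\mu)+\Lambda^p\varepsilon^{1-p}\rho(\lambda^t,\mu)\Big\}.$$
This is non-anticipative, continuous in $t$, and $2\Lambda^p\varepsilon^{1-p}$-Lipschitz in $\lambda$. We have $\lambda^t\in\mathcal D_{(k+1)\delta_0}$ and $z_t(\lambda)=z_T(\lambda^t)$. Since $\Lambda\rho^{1/p}\le\varepsilon+\Lambda^p\varepsilon^{1-p}\rho$, it follows that $z^i_t-\varepsilon\le\tilde z^i_t\le z^i_t$. Define
$$u^0_t=\frac{2\omega_t}\delta,\qquad u^i_t=\frac{\omega_t}\delta+\max_{s\le t}\Big(\frac{\tilde z^i_s}{A\varepsilon}+\frac{\omega_s}\delta\Big),\qquad c^i_t=A\varepsilon\big(\lfloor u^i_t\rfloor-\lfloor u^0_t\rfloor\big).$$
By (2.2), $|z_{s,t}|\le A\varepsilon(1+\omega_{s,t}/\delta)$ for all $s\le t$. Hence
$$\big|u^i_t-u^0_t-z^i_t/(A\varepsilon)\big|\le1,$$
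which gives $|c_t-z_t|\le2A\varepsilon$. It also shows that each of the continuous nondecreasing functions $u^0,\dots,u^d$ increases by at most $6\delta_0/\delta$ over $W_k$. This bounds the number of jumps.

On $W_k\cap W'_k$ we have $|u^i-u'^i|\le\Delta:=C_R\Lambda^p\delta^{-1}\rho(\lambda,\lambda')$. As $\omega(W_k)\le1$, we may assume $\Delta\le1$. If $c_t\ne c'_t$, some $u^i_t$ is within $\Delta$ of an integer. For each $i$, at most $9\delta_0/\delta$ integers can occur. Since $u^i_{s,t}\ge\omega_{s,t}/\delta$, each accounts for an interval of measure at most $2\Delta\delta$. This proves (2.4). ∎

### 2.2 – Construction of the approximate feedbacks

We treat the windows in increasing order, for all data simultaneously. On $W_k$ we construct step feedbacks $f^n=f^{k,n}$, starting from $f^{-1}=0$. Let $z^n=z^{k,n}$ be the trajectory obtained with the final feedback on the earlier windows, $f^n$ on $W_k$, and $0$ afterwards. We prove inductively that these feedbacks are tame and non-anticipative, and that
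$$|z^n-z^{n-1}|\le A\varepsilon_n\qquad\text{on }W_k.\tag{2.5}$$
In this subsection, $K$ denotes constants independent of $\varepsilon_0,k,n,\lambda$ and $\zeta$. We require $50A\varepsilon_0\le\min(r,1)$.

*Discretization of the reference.* Start from time $0$, and go from a time $s$ to
$$\inf\big\{t>s;\ \|g_t-g_s\|_\infty>\varepsilon_n^\beta\ \text{ or }\ \sigma_{s,t}(\mathbf Y)>\delta_n\big\}.$$
By right-continuity and finiteness of the variations, this produces at most $KM_n$ times. Let $s_n(t)$ be the last one in $[0,t]$, and set $g^n_t=g_{s_n(t)}$ and $g^{-1}=0$. Let $b^n_t$ be the value of $y$ when $\sigma(\mathbf Y)$ first reaches $\delta_n\lfloor\sigma_t(\mathbf Y)/\delta_n\rfloor$. Both $y_{s_n(t)}$ and $b^n_t$ are within $A\varepsilon_n$ of $y_t$, and $b^0$ jumps at most once in each window.

*Rounding.* Let $\Lambda_{k,n}$ be the least $\Lambda\ge1$ for which $z^{-1},\dots,z^{n-1}$ satisfy (2.3). Its finiteness is checked in Section 2.3, using only the preceding stages. Let $c^n$ be the rounding of $z^{n-1}$ given by Lemma 2.1 with this constant. Say that $t\in W_k$ is *attached* at level $n$ if
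$$\varepsilon_m\ge\zeta\quad\text{and}\quad|c^m_t-b^m_t|\le5A\varepsilon_m\qquad\text{for all }0\le m\le n,$$
and *free* otherwise.

*Definition of $f^n_t$.* We define along with $f^n_t$ a point $a^n_t$ and a jet $P^n_t\in J_{r_n}(a^n_t)$, where $r_n=r-49A\sum_{m=1}^n\varepsilon_m\ge r/2$. We drop the index $t$.

- If $t$ is attached at level $n$, set $f^n=g^n$, $a^n=y_{s_n(t)}$ and $P^n=Q_{s_n(t)}$.
- If $t$ is free and $n=0$, set $a^0=c^0$, choose $P^0\in J_r(a^0)$, and set $f^0=\chi(\cdot-a^0)P^0$.
- If $t$ is free and $n\ge1$, set $a^n=c^n$, obtain $P^n$ from $P^{n-1}$ by (1.1), and set
$$f^n=f^{n-1}+\chi_n\,(P^n-f^{n-1}),\qquad\chi_n=\chi\Big(\frac{\cdot-a^n}{25A\varepsilon_n}\Big).$$

In all cases $|a^n-z^{n-1}|\le9A\varepsilon_n$. So (2.5) at level $n-1$ gives $|a^n-a^{n-1}|\le49A\varepsilon_n$, which justifies the use of (1.1). It also gives
$$\operatorname{supp}\chi_n\subset B(a^{n-1},25A\varepsilon_{n-1}).\tag{2.6}$$
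All choices are made by rules fixed in advance, so that

> $(*)$ the triple $(f^n_t,a^n_t,P^n_t)$ is a function, independent of $\lambda$, of $\big(s_m(t),b^m_t,c^m_t\big)_{m\le n}$.

In particular $f^n$ is non-anticipative.

*Size of the layers.* Set $h^n=h^{k,n}=f^n-f^{n-1}$. The definition of $R_0$ gives $\|f^0\|\le R_0$ on $W_k$, so (2.2) yields (2.5) for $n=0$. We claim that for $n\ge1$
$$h^n\text{ has at most }KM_n\text{ steps, and }\sup_t\|h^n_t\|_{\beta;\varepsilon_n}\le K\varepsilon_n^\beta.\tag{2.7}$$
The count follows from $(*)$. At an attached time, $h^n=g^n-g^{n-1}$ is bounded in $C^\beta$ and has uniform norm at most $K\varepsilon_n^\beta$. The bound then follows from the interpolation inequality (A.1).

At a free time, write
$$h^n=\chi_n(P^n-P^{n-1})+\chi_n(P^{n-1}-f^{n-1}).$$
The first term is controlled by (1.1). If $t$ was free at level $n-1$, the second vanishes by (2.6). Otherwise it equals $\chi_n(Q_s-g_s)$ with $s=s_{n-1}(t)$. It is then controlled by Taylor's formula at $a^{n-1}=y_s$ and (1.5), since $\zeta\le\varepsilon_{n-1}$. This proves (2.7).

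It follows that
$$\|h^n\|\le K\big(\varepsilon_n^{\beta-\beta'}+\varepsilon_n^{\beta(1-q/q')}\big),\qquad n\ge1.$$
For $\varepsilon_0$ small, these bounds sum to at most $1$, so tameness is preserved. Lemma A.2 on $W_k$ and (2.1) then give $|z^n-z^{n-1}|\le K\varepsilon_n^{1+\kappa}$. We fix $\varepsilon_0$ so small that this is at most $\varepsilon_n$, which proves (2.5).

The same estimates apply to $g^n-g^{n-1}$. Thus $\|g^n-g\|\to0$, and (2.5) also holds for the trajectories of $g^n$ and $g^{n-1}$ started from a common point at the beginning of $W_k$.

*The limit.* The $f^n$ converge for $\|\cdot\|$ to a feedback $f$, the final feedback on $W_k$. By Proposition A.1, the $z^n$ converge to the corresponding trajectory $z$. For each $t\in W_k$ we have $a^n_t\to z_t$, and
$$|D^j(f^n_t-P^n_t)(a^n_t)|\le\varepsilon_n^{\beta-j},\qquad j<\beta.$$
Any cluster point of $(P^n_t)$ therefore lies in $J_{r/2}(z_t)$ and has the same derivatives of order less than $\beta'$ as $f_t$ at $z_t$. After the last nonempty window we obtain a solution $\mathcal I(\lambda)$, and $\mathcal I$ is non-anticipative.

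### 2.3 – Dependence on the data

Constants may now depend on $\varepsilon_0$, so (2.7) also holds for $n=0$. Extend each layer $h^{j,m}$ by $0$ outside $W_j$. For data in $\mathcal D_R$, the norms of all layers sum to at most $C_R$.

Take $\lambda,\lambda'\in\mathcal D_R$, at distance $\rho$. The symmetric difference of $W_j$ and $W'_j$ has $\omega$-measure at most $4\|\omega-\omega'\|_\infty\le C_R\rho$. On $W_j\cap W'_j$, property $(*)$ shows that the two layers of level $m$ agree wherever $c^0,\dots,c^m$ do. As $\Lambda_{j,m}$ is nondecreasing in $m$, summing (2.4) gives
$$\omega\big\{h^{j,m}(\lambda)\ne h^{j,m}(\lambda')\big\}\le C_R\,\Lambda_{j,m}^p\,\varepsilon_m^{-p}\rho.$$

We go from $z^{k,n}(\lambda')$ to $z^{k,n}(\lambda)$ in two steps. First change the datum while keeping the feedback. By Proposition A.1 this costs $C_R\min(\rho,1)$ in $p$-variation. Then replace the layers of $\lambda'$ by those of $\lambda$, one at a time. All intermediate feedbacks have norm at most $C_R$, and Proposition A.1(c) allows infinitely many replacements. By Lemma A.2, (2.7) and (2.1), the layer $(j,m)$ costs at most
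$$C_R\,M_m^{1-1/p}\big(\Lambda_{j,m}^p\varepsilon_m^{-p}\rho\big)^{1/p}\varepsilon_m^\beta=C_R\,\varepsilon_m^\kappa\Lambda_{j,m}\,\rho^{1/p}.$$
Hence, for $n\ge-1$,
$$\|z^{k,n}(\lambda)-z^{k,n}(\lambda')\|_{p\text{-var}}\le C_R\,\rho^{1/p}\Big(1+\sum_{j<k}\sum_{m\ge0}\varepsilon_m^\kappa\Lambda_{j,m}+\sum_{m=0}^n\varepsilon_m^\kappa\Lambda_{k,m}\Big).\tag{2.8}$$

Suppose that $\sup_m\Lambda_{j,m}<\infty$ for $j<k$. With $R=(k+1)\delta_0$, estimate (2.8) reads
$$\Lambda_{k,n+1}\le C_k\Big(1+\sum_{m=0}^n\varepsilon_m^\kappa\Lambda_{k,m}\Big).$$
So $\Lambda_{k,n+1}$ is finite, as the construction requires. The discrete Gronwall lemma gives
$$\sup_n\Lambda_{k,n}\le C_k\exp\Big(C_k\sum_m\varepsilon_m^\kappa\Big)<\infty.$$
Data in $\mathcal D_R$ have a bounded number of nonempty windows, so (2.8) proves (1.3).

### 2.4 – Distance to the reference trajectory

Let $\lambda\in\mathcal D_R$ and $\eta=\zeta+\rho(\lambda,\lambda_0)$. The left side of (1.6) is bounded, so we may assume $\eta\le1$. We prove by induction on $k$ that, for some constant $B_k$, the whole window $W_k$ is attached at level $n$ whenever $\varepsilon_n\ge B_k\eta$.

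Assume this for all $j<k$. On $W_j$, the layers with $\varepsilon_m\ge B_j\eta$ are equal to $g^m-g^{m-1}$. Replace each of the others by $g^m-g^{m-1}$, at a cost of $C_R\varepsilon_m^{1+\kappa}$ by Lemma A.2. Summing gives
$$\|\mathcal I(\lambda)-z^g(\lambda)\|_{p\text{-var},\,W_0\cup\dots\cup W_{k-1}}\le C_R\,\eta^{1+\kappa}.\tag{2.9}$$
Let $\bar z$ be the trajectory of $g$ on $W_k$, driven by $\mathbf X$, that agrees with $\mathcal I(\lambda)$ at the beginning of $W_k$. By (2.9) and Proposition A.1, $|\bar z-y|\le C\eta$. Set $B_k=1+2C$.

Suppose that $\varepsilon_n\ge B_k\eta$ and that $W_k$ is attached at all levels below $n$. Then $z^{n-1}$ is a trajectory of $g^{n-1}$ on $W_k$, so
$$|z^{n-1}-\bar z|\le\sum_{m\ge n}A\varepsilon_m=\tfrac43A\varepsilon_n.$$
Passing through $z^{n-1}$, $\bar z$ and $y$, we find
$$|c^n-b^n|\le\big(2+\tfrac43+\tfrac12+1\big)A\varepsilon_n<5A\varepsilon_n.$$
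Since also $\varepsilon_n\ge\zeta$, the window is attached at level $n$. This completes the induction. Taking $k$ beyond the last window in (2.9) gives (1.6), and Theorem 1.2 is proved. ∎

*Proof of Theorem 1.1.* For the first assertion, apply Theorem 1.2 with $g=0$, $(\beta,q)=(\gamma,1)$ and $\zeta$ large. For the second, take the feedback $g$ of $y$ and $\zeta=0$, and combine (1.6) with Proposition A.1. ∎

## 3 – Relaxation

We prove Theorem 1.4 by viewing fast switching between two velocities as a small perturbation of the *driver*.

*(a) Reduction to midpoints.* Let $F_m$ be the Minkowski average of $2^m$ copies of $F$, with the averaged jets. These maps share the constants $L,r_0$. By Carathéodory's theorem and a rounding of the weights, each jet of $\operatorname{co}F$ at $a$ has its derivatives at $a$ within $C2^{-m}$ of those of a jet of $F_m$ with the same $r$. So a solution for $\operatorname{co}F$ satisfies (1.5) for $F_m$, with $\zeta\to0$ as $m\to\infty$. By Theorem 1.2 it is a limit of solutions for the $F_m$. As $F_{m+1}=\frac12(F_m+F_m)$, it suffices to approximate a solution $y$ for $F_1$ by solutions for $F$.

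*(b) Lifting.* Let $\widehat F=F\times F$, with values in $L(\mathbb R^{2\ell},\mathbb R^d)$, and let $\widehat{\mathbf X}$ be the image of $\mathbf X$ under $x\mapsto(x/2,x/2)$. Run the construction of Section 2 for $F_1$, with reference $y$ and a small $\zeta>0$. At the datum of $y$, it produces a solution $z$ within $C\zeta^{1+\kappa}$ of $y$.

All times are free from the first level $n_*$ with $\varepsilon_{n_*}<\zeta$ onwards. We specify the choices there. Write $P^{n_*}$ as the average of a pair $\widehat P^{n_*}$ of jets of $F$. For $n>n_*$, obtain $\widehat P^n$ by applying (1.1) to each component of $\widehat P^{n-1}$, and let $P^n$ be its average. These choices respect (1.1) and $(*)$. The arguments of Section 2.2 show that
$$\widehat f=\chi(\cdot-a^{n_*})\widehat P^{n_*}+\sum_{n>n_*}\chi_n\big(\widehat P^n-\widehat P^{n-1}\big)$$
is a feedback of type $(\beta',q')$ whose derivatives of order less than $\beta'$ at $z_t$ are those of an element of $J_{r/2}(z_t)^2$. The average of its components has the same derivatives there as the feedback of $z$. By the definition (A.2) of a trajectory, $z$ therefore solves $dz\in\widehat F(z)d\widehat{\mathbf X}$.

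*(c) Switching.* For a right-continuous step function $u$ with values $\pm1$, set $D=\int u\,dX$. Let $\widehat{\mathbf X}^u$ be the lift of $\frac12(X+D,X-D)$ obtained by concatenating linear images of $\mathbf X$. A solution for $(\widehat F,\widehat{\mathbf X}^u)$, with feedback $(f^+,f^-)$, is a solution for $(F,\mathbf X)$, with feedback $f^\pm$ on $\{u=\pm1\}$. By (1.4), it remains to find $u_n$ such that $\widehat{\mathbf X}^{u_n}\to\widehat{\mathbf X}$.

We use the Hobby–Rice lemma [15] in the following form: if $Z$ is a continuous path from an interval $I$ to $\mathbb R^m$, then $\int_Iu\,dZ=0$ for some $u$ with at most $m$ sign changes. To see this, associate to $v\in S^m$ the consecutive subintervals of lengths $v_i^2|I|$, with the signs of the $v_i$, and apply the Borsuk–Ulam theorem. Cut $[0,T]$ into cells of length $\delta=2^{-n}T$.

If $p<2$, apply the lemma on each cell with $Z=X$. Then $D$ vanishes on the grid, and $|D_{s,t}|\le C\sigma_{s,t}(\mathbf X)^{1/p}$ uniformly in $n$. So $D\to0$ uniformly, and in $p'$-variation for every $p'>p$. We conclude by Theorem 1.1, used with some $p'\in(p,2)$ for which $(\beta',q')$ is still admissible.

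In the Brownian case, use $Z=(X,\mathbf X^2_{s,\cdot})$ on the cell $I=[s,t]$. The increment of $D$ and its cross integrals with $X$ then vanish on $I$. Between grid points, the lift of $(X,D)$ thus differs from that of $(X,0)$ only by the sum of the antisymmetric areas $\mathcal A_I$ of $D$ over the cells.

Choose $u$ on $I$ as a measurable function of the increments of $X$ in $I$, after changing the signs of the coordinates so that all $X^i_{s,t}$ are positive. The equations for $u$ are invariant under these sign changes. Reflecting the $i$-th coordinate preserves $u$ and changes the sign of $\mathcal A^{ij}_I$. So the $\mathcal A_I$ are independent and centred, and they are $O(\delta)$ in every $L^m$. Fix $\alpha\in(1/p,1/2)$. For grid points $s<t$, Burkholder's inequality gives
$$\Big\|\sum_{I\subset[s,t]}\mathcal A_I\Big\|_{L^m}\le C_m\sqrt{\delta(t-s)}\le C_m\delta^{1-2\alpha}(t-s)^{2\alpha}.$$
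A union bound with $m$ large and the Borel–Cantelli lemma show that these sums are almost surely $o(1)(t-s)^{2\alpha}$, uniformly in $s,t$. Each cell contains a bounded number of sign changes. The $\widehat{\mathbf X}^{u_n}$ are therefore bounded as $\alpha$-Hölder rough paths and converge uniformly to $\widehat{\mathbf X}$. By interpolation they converge for $\rho$. The null set does not depend on $F$ or $y$.

*(d) A counterexample for $p\ge2$.* Take $d=1$, $\ell=2$, $F(a)=\{\pm(\cos a,\sin a)\}$, and the pure area path $\mathbf X_{s,t}=\exp((t-s)[e_1,e_2])$. For either sign, the Euler increment is $(t-s)+O((t-s)^2)$, so the only solution is $z_t=\xi+t$. The convexified inclusion also has the constant solution. ∎

## 4 – Optimality of the exponents

*Proof of Theorem 1.5(a).* Let $x$ be a real $1/p$-Hölder path whose oscillation on every interval $I$ is at least $c|I|^{1/p}$, such as a Weierstrass function with a large frequency ratio. Take $\mathbf X_{s,t}=\exp(x_{s,t})$.

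The Euler terms of order at least $2$ vanish for the branches of (1.2), and the velocity of a solution is a regulated path. So a solution from $(e^{2i\vartheta},0)$ has the form
$$\big(e^{2i\vartheta},e^{i\vartheta}w_\vartheta\big),\qquad w_\vartheta=\int_0^\cdot u_\vartheta\,dx,$$
where $u_\vartheta=\pm1$ changes sign finitely often. A choice of solutions with modulus $o(\eta^{1/p})$ would give a curve $(w_\vartheta)_{0\le\vartheta\le\pi}$ in $C([0,T])$ with such a modulus, and with $w_\pi=-w_0\ne0$.

Let $\Sigma_m$ be the compact set of paths $w=\int u\,dx$ with at most $m$ sign changes. For two such paths, $\{u\ne u'\}$ is a union of at most $2m+1$ intervals, on each of which $w-w'$ has increments $\pm2x_{s,t}$. Hence
$$\|u-u'\|_{L^1}\le C_m\|w-w'\|_\infty^p.$$
Thus $w\mapsto u$ is a continuous injection on $\Sigma_m$. It sends the part of the curve in $\Sigma_m$ to a subset of $L^1$ of zero one-dimensional Hausdorff measure. That part of the curve is therefore compact and totally disconnected, hence zero-dimensional. A separable metric space that is a countable union of closed zero-dimensional subsets is zero-dimensional [16, Theorem II.2]. This is impossible for a nonconstant curve. ∎

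*Proof of Theorem 1.5(b).* We adapt Davie's non-uniqueness example [11]. Consider
$$da=dx^1,\qquad db=\psi(a,b)\,dx^2,$$
where $\psi\in C^\gamma$ is odd in $b$ and equal to $b(a^2+b^2)^{(\gamma-1)/2}$ near $0$.

Start from a vertical unit segment, take $N$ successive commutators with a horizontal segment, and conjugate by another horizontal segment. This gives a loop $\Gamma$ with trivial signature up to level $N$, for which $c=\int\psi(\Gamma^1,1)\,d\Gamma^2$ is an $N$-th finite difference of $\psi(\cdot,1)$. In this integral we use the homogeneous formula for $\psi$. Since $(1+a^2)^{(\gamma-1)/2}$ is not a polynomial, we can arrange that $c>0$.

By scaling, the loop $\varepsilon\Gamma$ sends $(0,\varepsilon)$ to $(0,G(\varepsilon))$, where $G$ is continuous and
$$G(\varepsilon)=\varepsilon+c\,\varepsilon^{1+\gamma}+O(\varepsilon^{1+2\gamma}).$$
Choose $\varepsilon_k\downarrow0$ with $G(\varepsilon_{k+1})=\varepsilon_k$. Then $\varepsilon_k\asymp k^{-1/\gamma}$, so $\sum\varepsilon_k^p<\infty$. Run the loops $\varepsilon_k\Gamma$ in order of decreasing $k$, on intervals of lengths proportional to $\varepsilon_k^p$. Complete loops have trivial truncated signature, so this defines a $1/p$-Hölder weak geometric rough path.

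By construction, the ordinary equation on $(0,T]$ has a solution $b^*$ with $b^*_{0+}=0$ and $b^*_T>0$. Its solutions cannot cross, since $\psi$ is $C^1$. So a solution from $(0,b_0)$ has $b_T\ge b^*_T$ if $b_0>0$, and $b_T\le-b^*_T$ if $b_0<0$. ∎

## A – Trajectories of feedbacks

We use Davie's Euler scheme method [11], [14, Chapter 10]. Rough equations with a finite-dimensional control of finite variation order in the coefficient are treated in [1]. Here we need a trade-off between time and space regularity, which comes from the interpolation inequality
$$\|h\|_{C^j}\le C\|h\|_\infty^{1-j/\beta}\|h\|_{C^\beta}^{j/\beta},\qquad j<\beta.\tag{A.1}$$

View the columns $h_i$ of $h\in C^\beta$ as derivations. For a word $w=i_1\dots i_j$, set $h_w=h_{i_1}\cdots h_{i_j}\mathrm{Id}$. Define
$$\mathcal E^h_{\mathbf x}(a)=a+\sum_{1\le|w|\le N}h_w(a)\,\mathbf x^w,\qquad\mu_{s,t}=\mathcal E^{f_s}_{\mathbf X_{s,t}}.$$
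A *trajectory* of $f$ is a path $z$ with $z_0=\xi$ such that
$$\sum_{[s,t]\in\pi}|z_t-\mu_{s,t}(z_s)|\longrightarrow0\tag{A.2}$$
as the mesh of the partition $\pi$ tends to $0$.

**Proposition A.1 –** *Let $(\beta,q)$ be admissible, $\|f\|_{\beta,q},\|f'\|_{\beta,q}\le R$, and $\lambda,\lambda'\in\mathcal D_R$. The trajectory $z^f(\lambda)$ exists and is unique. Moreover, with $C$ depending only on $R$, the exponents and the dimensions,*

*(a) $|z^f_{s,t}(\lambda)|\le C\,\sigma_{s,t}(\mathbf X)^{1/p}$;*

*(b) $\|z^f(\lambda)-z^f(\lambda')\|_{p\text{-var}}\le C\rho(\lambda,\lambda')$;*

*(c) $\|z^f(\lambda)-z^{f'}(\lambda)\|_{p\text{-var}}\le C\,\sigma_T(\mathbf X)^{1/p}\|f-f'\|_{\beta,q}$.*

*Proof.* Let $\eta$ be the distance between $\mathbf X$ and $\mathbf X'$. We use the continuous clock
$$\omega_t=\sigma_t(\mathbf X)+\sigma_t(\mathbf X')+\sum_j\eta^{-p/j}\|\mathbf X^j-\mathbf X'^j\|^{p/j}_{p/j\text{-var},[0,t]},$$
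omitting the last sum if $\eta=0$. Then $\omega_T\le C$ and $|\mathbf X^j_{s,t}-\mathbf X'^j_{s,t}|\le\eta\,\omega_{s,t}^{j/p}$. Set
$$\nu=\min(\beta-N,1),\qquad\theta=\min\Big(\frac{N+\nu}p,\ \frac1p+\frac{1-1/\beta}q\Big)>1,$$
$$\varpi_{s,t}=\omega_{s,t}^{1/p}\big(\omega_{s,t}+\|f\|^q_{q\text{-var},[s,t]}\big)^{\theta-1/p}.$$
The function $\varpi^{1/\theta}$ is superadditive, and $\varpi\le C\omega^{1/p}$. So $\sum_\pi\varpi_{s,t}$ tends to $0$ with the mesh. Until Step 4, primes refer to $\lambda'$ with the same feedback.

*Step 1: almost flow property.* We claim that $\Delta=\mu_{u,t}\circ\mu_{s,u}-\mu_{s,t}$ satisfies
$$|\Delta(a)|\le C\varpi_{s,t},\qquad|\Delta(a)-\Delta'(a')|\le C\varpi_{s,t}\big(|a-a'|+\eta\big).\tag{A.3}$$
By (A.1), $\|(f_u)_w-(f_s)_w\|_{C^1}\le C\|f_u-f_s\|_\infty^{1-|w|/\beta}$. The exponent $j/p+(1-j/\beta)/q$ increases with $j$. So replacing $f_u$ by $h=f_s$ in $\mu_{u,t}$ creates an error that obeys (A.3). After this replacement, Chen's relation turns $\Delta(a)$ into
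$$\sum_{1\le|w|\le N}\mathbf X^w_{u,t}\Big(h_w\big(\mathcal E^h_{\mathbf X_{s,u}}(a)\big)-\sum_{|v|\le N-|w|}h_{vw}(a)\mathbf X^v_{s,u}\Big).\tag{A.4}$$

Fix $w$ and set $m=N-|w|$, so that $h_w\in C^{m+1,\nu}$. Let $\mathbf x$ be a bounded element of the free nilpotent group, and $\mathbf x(\tau)$ its dilation by $\tau$. The function $\tau\mapsto h_w(\mathcal E^h_{\mathbf x(\tau)}(a))$ has Taylor polynomial $\sum_{|v|\le m}h_{vw}(a)\mathbf x^v\tau^{|v|}$ at order $m$. Indeed, $\mathbf x$ is the signature of a Lipschitz path. The ordinary equation driven by $\tau$ times this path ends at $\mathcal E^h_{\mathbf x(\tau)}(a)+O(\tau^{N+1})$, and $h_w$ has the stated expansion at that endpoint.

The Taylor remainder is $O(\tau^{m+1})$. By the integral mean value formula, the difference of the functions attached to $(a,\mathbf x)$ and $(a',\mathbf x')$ has $C^{m,\nu}$ norm $O(|a-a'|+|\mathbf x-\mathbf x'|)$ on bounded intervals. So their remainders differ by at most this quantity times $\tau^{m+\nu}$. Taking $\tau=\omega_{s,t}^{1/p}$ and $\mathbf x(\tau)=\mathbf X_{s,u}$ in (A.4) proves (A.3).

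*Step 2: a discrete sewing bound.* Let $G\ge0$ be defined on pairs of points of a partition, and vanish on equal or consecutive points. Assume that
$$G_{s,t}\le(1+\epsilon)G_{s,u}+G_{u,t}+B\varpi_{s,t},\qquad\text{with }(1+\epsilon)2^{1-\theta}<1.$$
Then $G\le C_{\epsilon,\theta}B\varpi$. To see this, choose consecutive $u<u'$ in $[s,t]$ with $\varpi_{s,u},\varpi_{u',t}\le2^{-\theta}\varpi_{s,t}$, which superadditivity allows. Then $G_{s,t}\le(1+\epsilon)G_{s,u}+G_{u',t}+2B\varpi_{s,t}$, and one concludes by induction on the number of points.

*Step 3: the Euler scheme.* Let $z$ be the Euler scheme along a fine partition, and set $\mathcal R_{s,t}=z_t-\mu_{s,t}(z_s)$. Then
$$\mathcal R_{s,t}=\mathcal R_{u,t}+\big[\mu_{u,t}(z_u)-\mu_{u,t}(z_u-\mathcal R_{s,u})\big]+\Delta(z_s).$$
Work on an interval $I$ whose $\omega$-measure is below a small constant, and write $\tau=\omega_{s,t}^{1/p}$. Since $\mu_{u,t}$ is $(1+C\tau)$-Lipschitz, Step 2 gives $|\mathcal R|\le C\varpi$.

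Set $S=\eta+\max_I|z-z'|$. For $\psi\in C^{1,\nu}$ one has
$$|\psi(a)-\psi(a-b)-\psi(a')+\psi(a'-b')|\le C\big(|b-b'|+|b'|^\nu|a-a'|\big).$$
Apply this to $(f_u)_w$, with $1$ in place of $\nu$ when $|w|<N$. The square brackets for $z$ and $z'$ then differ by at most
$$(1+C\tau)|\mathcal R_{s,u}-\mathcal R'_{s,u}|+C\big(\tau|\mathcal R'_{s,u}|+\tau^N|\mathcal R'_{s,u}|^\nu\big)S.$$
The last term is at most $C\varpi_{s,t}S$. By (A.3) and Step 2, $|\mathcal R-\mathcal R'|\le C\varpi S$, whence $|z_{s,t}-z'_{s,t}|\le C\tau S$. As $\omega(I)$ is small, $S$ is at most twice the value of $\eta+|z-z'|$ at the beginning of $I$. A bounded number of such intervals covers $[0,T]$, so
$$|z_{s,t}|\le C\omega_{s,t}^{1/p},\qquad|z_{s,t}-z'_{s,t}|\le C\omega_{s,t}^{1/p}\rho(\lambda,\lambda').\tag{A.5}$$

*Step 4: conclusion.* By (A.5), compositions of Euler steps along fine partitions are uniformly Lipschitz. By telescoping, any path started from $\xi$ differs from the scheme, at the points of $\pi$, by at most $C$ times the sum in (A.2). This gives uniqueness. Applied to the scheme along a refinement of $\pi$, it shows that the schemes converge. The limit inherits the local bound $|\mathcal R|\le C\varpi$ and (A.5). It is thus a trajectory, and (a) and (b) hold.

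For (c), adjoin a constant coordinate $\vartheta$ to the state and use the feedback
$$f+\varphi(\vartheta)\,(f'-f)/\|f'-f\|_{\beta,q},$$
where $\varphi$ is smooth, compactly supported, and equal to the identity on $[0,2R]$. Apply (A.5) with the same driver and the initial values $\vartheta=0$ and $\vartheta=\|f'-f\|_{\beta,q}$. ∎

**Lemma A.2 –** *Let $(\beta,q)$ be admissible and $0<\varepsilon\le1$. Let $\omega$ be a continuous clock with $\omega_{s,t}\ge\sigma_{s,t}(\mathbf X)$ and total mass at most $R$. Let $\|f\|_{\beta,q},\|h\|_{\beta,q}\le R$, where $h$ is a step feedback with at most $M$ steps and $M\ge\varepsilon^{-p}$. Then*
$$\|z^{f+h}(\lambda)-z^f(\lambda)\|_{p\text{-var}}\le C_R\,M^{1-1/p}\,\omega\{h\ne0\}^{1/p}\,\sup_t\|h_t\|_{\beta;\varepsilon}.$$

*Proof.* Cut $\{h\ne0\}$ into at most $(R+1)M$ intervals $I$ on which $h$ is constant and $\omega(I)\le\varepsilon^p$. Add $h$ to $f$ on one interval at a time, from left to right. The intermediate feedbacks have norm at most $3R$.

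Two successive trajectories agree before $I$. On $I$, their quotients by $\varepsilon$ are trajectories of $f(\varepsilon\,\cdot)$ and $(f+h)(\varepsilon\,\cdot)$, driven by the dilation of $\mathbf X$ by $1/\varepsilon$. By Proposition A.1(c), the difference of the original trajectories has $p$-variation at most $C_R\,\omega(I)^{1/p}\sup_t\|h_t\|_{\beta;\varepsilon}$ on $I$. By Proposition A.1(b), a bound of the same form holds after $I$. Sum over the intervals and apply Hölder's inequality. ∎
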